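\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\sdif}{\mathbin{\vartriangle}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Single droplet minimizers: a short proof]{Single droplet minimizers of a nonlocal
isoperimetric problem: a short proof}
\author{Claude}
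\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cicalese and Spadaro on single droplet minimizers of the
sharp interface Ohta--Kawasaki energy in a bounded domain. The shape, position and energy of the
droplet, and its uniqueness in a ball, all follow from one linear estimate on the sphere. The proof
uses no quantitative isoperimetric inequality, no second variation and no boundary asymptotics of
the Green function. It also improves the rate of convergence to the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Surface tension gathers a phase into one piece, while Coulomb repulsion tends to scatter it. Their
balance accounts for patterns seen in many materials, notably in diblock copolymer melts. The most
elementary pattern is a single small droplet. Surface tension determines its shape to leading order,
and a much weaker interaction with the container determines its position. This note concerns the
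description of such a droplet in any dimension.

\subsection{The sharp interface Ohta--Kawasaki functional}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with $C^2$ boundary, and let $G$
be its Neumann Green function:
\begin{equation}\label{e.G}
-\Delta G(\cdot,y)=\delta_y-\frac1{|\Omega|}\ \text{ in }\Omega,\qquad
\de_\nu G(\cdot,y)=0\ \text{ on }\de\Omega,\qquad \int_\Omega G(x,y)\,dx=0.
\end{equation}
Given $\gamma>0$ and $m\in(0,1)$, the sharp interface version of the model of Ohta and Kawasaki
\cite{OK} asks to minimize
\[
F_{\gamma,m}(E):=\Per(E)+\gamma\int_\Omega\int_\Omega
G(x,y)\,\big(\chi_E(x)-m\big)\big(\chi_E(y)-m\big)\,dx\,dy
\]
among sets $E\subset\Omega$ with $|E|=m|\Omega|$. The perimeter is taken in $\R^n$, so contact with
$\de\Omega$ is counted. We define $r_m$ by $\omega_nr_m^n=m|\Omega|$, where $\omega_n=|B_1|$. We write
$h$ for the Robin function of $\Omega$ and $\cH$ for the set of its minimum points, the
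\emph{harmonic centers} (see \S~\ref{ss.robin}).

\subsection{Single droplet minimizers}
We prove the main theorem of Cicalese and Spadaro \cite[Theorem~1.1]{CS} in the following form.

\begin{theorem}\label{t.main}
There are $\delta_0,r_0,C>0$, depending only on $\Omega$, with the following property. Let
$r_m\leq r_0$ and
\[
\gamma\,r_m^3\,|\log r_m|<\delta_0\quad\text{if }n=2,\qquad
\gamma\,r_m^3<\delta_0\quad\text{if }n\geq3.
\]
Then $F_{\gamma,m}$ has minimizers, and each minimizer $E_m$, with barycenter $p_m$, satisfies:
\begin{itemize}
\item[(i)] $E_m$ is convex and $\de E_m=\{p_m+(r_m+\ph_m(x))\,x:x\in\s\}$, with
\[
\|\ph_m\|_{C^{2}(\s)}\leq C\,\gamma\,r_m^{n+4};
\]
\item[(ii)] $\dist(p_m,\cH)\to0$ as $r_m\to0$, uniformly in $\gamma$ and in the minimizer;
\item[(iii)] the minimal energy is
\[
F_{\gamma,m}(E_m)=
\begin{cases}
2\pi r_m-\frac{\pi\gamma}{2}\,r_m^4\log r_m
+\gamma\big(\frac\pi8+\pi^2\min_\Omega h\big)r_m^4+O(\gamma\,r_m^6),&n=2,\\[1mm]
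n\omega_nr_m^{n-1}+\frac{2\gamma\omega_n}{n^2-4}\,r_m^{n+2}
+\gamma\,\omega_n^2\,r_m^{2n}\min_\Omega h+O(\gamma\,r_m^{2n+2}),&n\geq3,
\end{cases}
\]
and in both cases the remainder equals
$\frac{\gamma\,\omega_n^2}{(n+2)|\Omega|}\,r_m^{2n+2}+O(\gamma^2r_m^{3n+5})$;
\item[(iv)] $E_m$ is a ball if and only if $\Omega$ is a ball. In that case the concentric ball of
radius $r_m$ is the only minimizer.
\end{itemize}
\end{theorem}

\begin{remark}
We compare with the 2011 preprint of \cite{CS}. The hypotheses are the same; connectedness is
implicit there, since \eqref{e.G} has no solution without it. Item (i) improves the bound
$\|\ph_m\|_{C^1}\leq C\gamma r_m^{n+3}$ stated there. Item (iii) corrects the printed formula in
three places.
\begin{itemize}
\item[(a)] The second term is printed with the opposite sign. This would put the energy below
$n\omega_nr_m^{n-1}$, which is impossible because the nonlocal term is nonnegative.
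\item[(b)] The constant $\pi/8$ is printed as $-1/8$; see \eqref{e.D}.
\item[(c)] The remainder is printed without the factor $\gamma$. For bounded $\gamma$ this is
immaterial. For unbounded $\gamma$, the last assertion of (iii) shows that the factor is necessary.
\end{itemize}
\end{remark}

Related regimes are studied in \cite{ACO,CP,Mu}. Oshita \cite{Os} and Ren and Wei \cite{RW}
construct critical points close to a small ball by Lyapunov--Schmidt reduction, and Figalli and Maggi
\cite{FM} prove convexity of small drops under a local potential. For the liquid drop model in the
whole space, small minimizers are exact balls \cite{KM,Ju,BC,FFMMM}, and Chodosh and Gianocca
\cite{CG} have recently found the optimal range of volumes in $\R^3$. The whole space results do not
give Theorem~\ref{t.main}, where the droplet is in general not round and has to be kept away from
$\de\Omega$. The only earlier proof of the theorem known to us is that of \cite{CS}.

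\subsection{The role of the Euler--Lagrange equation}
The argument of \cite{CS} relies on the sharp quantitative isoperimetric inequality and on pointwise
estimates for $G$ near $\de\Omega$. The droplet is first localized, by moving an optimal ball into
$\Omega$ and removing distant pieces, and then shown to be regular. Uniqueness in a ball is obtained
from the second variation and a local minimality theorem of Acerbi, Fusco and Morini \cite{AFM}. Two
observations allow us to dispense with all of this.

First, regularity can be proved \emph{before} localization. At the scale of the droplet, the
constraint $E\subset\Omega$ is a negligible perturbation of the perimeter, so a minimizer is nearly
spherical even if it touches $\de\Omega$. It can then be translated as a whole. To see that it
prefers the interior, completing a square and Fatou's lemma are enough.

Second, the Euler--Lagrange equation bounds the distance from the sphere by a single number $\sigma$,
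the size of the Hessian of the harmonic part of $G$ near the droplet (Proposition~\ref{p.main}). Since
$\sigma$ is bounded, (i)--(iii) follow. In a ball, $\sigma$ is at most proportional to the distance of
the droplet from the center, and the same estimate forces both quantities to vanish.

Apart from basic facts on sets of finite perimeter and on the Laplacian, we quote two textbook tools,
both also used in \cite{CS}: the regularity theorem for $\Lambda$-minimizers of the perimeter and the
Schauder estimates.

Several devices are borrowed. Penalizing in order to reach nearly spherical sets is the method of
\cite{CL,AFM}; see also \cite{EF}. Removing the first spherical harmonics through the barycenter is
due to Fuglede \cite{Fu}, and the mean curvature is linearized at the sphere in \cite{Os,RW,KrM}.
Lemma~\ref{l.lip} uses the level set method of Maz'ya \cite{Maz} and Talenti \cite{Tal}, and positivity
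properties such as \eqref{e.positive} belong to the classical theory of kernel functions \cite{BS}.
The inequality in \eqref{e.NLdiff} and the unique continuation argument of \S~\ref{ss.nonball} come
from \cite{CS}, and we include their proofs.

\medskip

Section~\ref{s.notation} sets up the notation. In \S~\ref{s.reg} we show that minimizers are nearly
spherical and far from $\de\Omega$. The main estimate and items (i)--(iii) are proved in
\S~\ref{s.round}, and item (iv) in \S~\ref{s.exact}. The Appendix contains the one fact about $G$ near
the boundary that we need.

\section{Notation and preliminaries}\label{s.notation}

From now on $r:=r_m$, $V:=\omega_nr^n$, $F:=F_{\gamma,m}$ and $\alpha:=1/4$. We assume $r\leq1/4$ and
set
\[
\eps:=\gamma r^3|\log r|\quad\text{if }n=2,\qquad \eps:=\gamma r^3\quad\text{if }n\geq3,
\]
so that $\gamma r^3\leq\eps$. Constants $c,C>0$, including those implicit in $O(\cdot)$, depend only on
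$n$ and $\Omega$. Sets are identified up to null sets.

For $f\in L^\infty(\Omega)$, extended by zero, the potential $v_f:=\int_\Omega G(\cdot,y)f(y)\,dy$
belongs to $H^1(\Omega)\cap C^1(\Omega)$, has zero mean, and solves
\begin{equation}\label{e.weak}
\int_\Omega\nabla v_f\cdot\nabla\phi=\int_\Omega\Big(f-\frac1{|\Omega|}\int_\Omega f\Big)\phi
\qquad\forall\,\phi\in H^1(\Omega).
\end{equation}
In particular $\int f\,v_g=\int_\Omega\nabla v_f\cdot\nabla v_g$. We write $v_E:=v_{\chi_E}$. Constant
densities have zero potential, so
\[
F(E)=\Per(E)+\gamma\NL(E),\qquad \NL(E):=\int_Ev_E=\int_\Omega|\nabla v_E|^2\geq0.
\]
We use this formula for subsets of $\Omega$ of any volume. For $A,E\subset\Omega$ we have
\begin{equation}\label{e.NLdiff}
\NL(A)-\NL(E)=\int_\Omega(v_A+v_E)(\chi_A-\chi_E)\leq2\int_\Omega v_A\,(\chi_A-\chi_E),
\end{equation}
because the last two expressions differ by $\int_\Omega|\nabla(v_A-v_E)|^2$.

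\subsection{Robin function and harmonic centers}\label{ss.robin}
Let $\Phi$ be the fundamental solution of $-\Delta$, that is, $\Phi(x)=-\frac1{2\pi}\log|x|$ if $n=2$
and $\Phi(x)=\frac{|x|^{2-n}}{n(n-2)\omega_n}$ if $n\geq3$. The regular part
$R(x,y):=G(x,y)-\Phi(x-y)$ is smooth and symmetric on $\Omega\times\Omega$, with
$\Delta_xR=1/|\Omega|$. The \emph{Robin function} is $h(x):=R(x,x)$. We shall also use the splitting
\begin{equation}\label{e.split}
G(x,y)=\Psi(x-y)+K(x,y),\qquad \Psi(x):=\Phi(x)+\frac{|x|^2}{2n|\Omega|}.
\end{equation}
The kernel $K$ is harmonic in each variable, and $K(x,x)=h(x)$. Finally, set
\[
\cR(f):=\int_\Omega f\,(v_f-\Phi*f)=\int_\Omega\int_\Omega R(x,y)f(x)f(y)\,dx\,dy,\qquad
f_E:=\frac{\chi_E}{|E|}.
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{l.robin}
If $f\in L^\infty(\Omega)$ and $\int f=0$, then
\begin{equation}\label{e.positive}
\cR(f)\geq\int_{\R^n\setminus\Omega}|\nabla\Phi*f|^2\geq0.
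\end{equation}
Moreover, for every $M\in\R$ there is $d>0$ such that $\cR(f_E)>M$ whenever $|E|>0$ and
$E\subset\Omega\cap B_{2d}(z)$ for some $z\in\de\Omega$.
\end{lemma}

Since $h(x)=\lim_{s\to0}\cR(f_{B_s(x)})$, it follows that $h(x)\to+\infty$ as $x\to\de\Omega$. Thus
$\cH$ is compact and nonempty. We fix a point $q\in\cH$.

\subsection{Energy of balls}
Let $B=B_r(p)\subset\subset\Omega$. By \eqref{e.split} and the mean value property,
\begin{equation}\label{e.vB}
v_B(x)=\psi(|x-p|)+V\,K(x,p),\qquad\text{where }\ \psi(|x|):=(\Psi*\chi_{B_r})(x).
\end{equation}
Since $|\nabla\Phi*\chi_{B_r}|\leq r/n$ and $V\leq|\Omega|$, we have $|\psi'|\leq Cr$ on $[0,2r]$. In
$B_r$, the function $\Phi*\chi_{B_r}$ equals $\frac{r^2-|x|^2}{4}-\frac{r^2}2\log r$ if $n=2$, and
$\frac{r^2}{2(n-2)}-\frac{|x|^2}{2n}$ if $n\geq3$. Hence
\begin{equation}\label{e.D}
D_r:=\int_{B_r}\Phi*\chi_{B_r}=
\begin{cases}
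-\frac\pi2\,r^4\log r+\frac\pi8\,r^4,&n=2,\\[1mm]
\frac{2\omega_n}{n^2-4}\,r^{n+2},&n\geq3.
\end{cases}
\end{equation}
The mean of $|x-y|^2$ over $B\times B$ is $\frac{2n}{n+2}r^2$, and that of $K$ is $h(p)$. We obtain
the exact formula
\begin{equation}\label{e.ball}
F(B_r(p))=n\omega_nr^{n-1}+\gamma D_r+\gamma V^2\Big(h(p)+\frac{r^2}{(n+2)|\Omega|}\Big).
\end{equation}

\subsection{First variations}\label{ss.first}
Let $E\subset\subset\Omega$ be a minimizer with $C^{1,\alpha}$ boundary. By the identity in
\eqref{e.NLdiff}, the first variation of $\NL$ at $E$ is $2v_E$ (see also \cite{ChSt}). So there is a
multiplier $\lambda\in\R$ such that, in the weak sense,
\begin{equation}\label{e.EL}
H_{\de E}+2\gamma\,v_E=\lambda\quad\text{on }\de E,
\end{equation}
where $H_{\de E}$ is the sum of the principal curvatures. Since $v_E\in C^1(\Omega)$, the Schauder
estimates \cite[Theorem~8.32]{GT}, applied to difference quotients of local graphs, show that $\de E$
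is of class $C^{2,\alpha}$.

The radial graph $\{(1+u(x))x:x\in\s\}$ has mean curvature
\[
H[u]=\frac{n-1}{W}-\frac1{1+u}\dv\Big(\frac{\nabla u}{W}\Big),\qquad W:=\sqrt{(1+u)^2+|\nabla u|^2},
\]
with derivatives taken on $\s$. This expression is smooth in $(u,\nabla u)$ and affine in
$\nabla^2u$. Setting $L:=\Delta_{\s}+n-1$, we therefore have, for $\|u\|_{C^{1,\alpha}}\leq1/2$,
\begin{equation}\label{e.Q}
\|H[u]-(n-1)+Lu\|_{C^{0,\alpha}}\leq C\,\|u\|_{C^{1,\alpha}}\|u\|_{C^{2,\alpha}}.
\end{equation}

Let $\Pi$ be the $L^2(\s)$-projection onto the orthogonal complement of the affine functions. It
commutes with $L$, and $L$ is injective on its range, where the eigenvalues of $-\Delta_{\s}$ are at
least $2n$. The Schauder estimates thus give
$\|\Pi u\|_{C^{2,\alpha}}\leq C\|\Pi Lu\|_{C^{0,\alpha}}$. Consequently, for every
$u\in C^{2,\alpha}(\s)$ and every affine function $a$,
\begin{equation}\label{e.linear}
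\|u\|_{C^{2,\alpha}}\leq C\Big(\|Lu-a\|_{C^{0,\alpha}}+\Big|\int_{\s}u\Big|
+\Big|\int_{\s}u\,x\Big|\Big).
\end{equation}

\section{Regularity of minimizers}\label{s.reg}

The results of this section are qualitative, so the classical isoperimetric inequality is all we need.

\subsection{Lipschitz continuity of NL}

\begin{lemma}\label{l.lip}
If $A,E\subset\Omega$ have measure at most $2V$, then
\begin{equation}\label{e.lip}
\gamma\,|\NL(A)-\NL(E)|\leq\frac{C\eps}{r}\,|A\sdif E|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.NLdiff}, it suffices to show that $v:=v_A$ satisfies $\gamma\|v\|_\infty\leq C\eps/r$. Let
$t_0$ be a median of $v$ and let $\mu(t):=|\{v>t\}|$. For $t>t_0$ and $s>0$, test \eqref{e.weak} with
$\phi:=\min\{(v-t)^+,s\}$. The density $\chi_A-|A|/|\Omega|$ is bounded by $1$ and has $L^1$ norm at
most $4V$, so
\[
\int_\Omega|\nabla\phi|^2\leq s\min\{\mu(t),4V\}.
\]
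The relative isoperimetric inequality in $\Omega$, the coarea formula and the Cauchy--Schwarz
inequality give
\[
c\,s\,\mu(t+s)^{1-1/n}\leq\int_\Omega|\nabla\phi|
\leq\big(\mu(t)-\mu(t+s)\big)^{1/2}\big(s\min\{\mu(t),4V\}\big)^{1/2}.
\]
Letting $s\downarrow0$, we find $1\leq-C\mu'\mu^{2/n-2}\min\{\mu,4V\}$ almost everywhere in
$(t_0,\sup v)$. Since $\mu$ is nonincreasing, integration yields
\[
\sup v-t_0\leq C\int_0^{|\Omega|}\tau^{2/n-2}\min\{\tau,4V\}\,d\tau\leq
\begin{cases}Cr^2|\log r|,&n=2,\\ Cr^2,&n\geq3.\end{cases}
\]
The same argument bounds $t_0-\inf v$. As $v$ has zero mean, the claim follows.
\end{proof}

\subsection{$\Lambda$-minimizers}
Throughout, $\Lambda:=3n$.

\begin{definition}
A set $A\subset\R^n$ of finite perimeter is a \emph{$\Lambda$-minimizer} if
\[
\Per(A)\leq\Per(A')+\Lambda\,|A\sdif A'|
\]
whenever $A\sdif A'$ is compactly contained in a ball of radius $1/\Lambda$.
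\end{definition}

We quote the classical regularity theory of De Giorgi and Tamanini. See \cite[Theorem~1.9]{Tam} or
\cite[Theorem~21.11 and Chapter~26]{Ma}; a summary is in \cite[\S~2]{CL}.

\begin{theorem}\label{t.reg}
Every $\Lambda$-minimizer $A$ has an open representative with the following properties.
\begin{itemize}
\item[(a)] $|A\cap B_1(x)|\geq c_0$ for all $x\in A$, where $c_0=c_0(n)>0$.
\item[(b)] If $A_k$ are $\Lambda$-minimizers and $|A_k\sdif B_1|\to0$, then for large $k$ we have
$\de A_k=\{(1+u_k(x))x:x\in\s\}$, with $u_k\to0$ in $C^{1,\alpha}(\s)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{l.near}
For every $\eta>0$ there is $\delta>0$ with this property. If a $\Lambda$-minimizer $A$ satisfies
$||A|-\omega_n|\leq\delta$ and $\Per(A)\leq n\omega_n+\delta$, then $A$ is bounded and
\[
\de A=\{b+(1+u(x))x:x\in\s\},\qquad\|u\|_{C^{1,\alpha}}\leq\eta,
\]
where $b$ is the barycenter of $A$.
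\end{lemma}

\begin{proof}
We may assume $0\in A$ and $|A|\leq2\omega_n$. Fix an integer $N\geq2\omega_n/c_0$. One of the annuli
$\{4j<|x|<4j+4\}$, $0\leq j\leq N$, meets $A$ in measure less than $c_0$. By (a), $A$ is then the union
of $A':=A\cap B_{4j+1}$ and $A'':=A\setminus B_{4j+3}$, and $|A'|\geq c_0$. If $A''$ were nonempty, (a)
would also give $|A''|\geq c_0$. Then
\[
\Per(A)\geq n\omega_n^{1/n}\big(|A'|^{1-1/n}+|A''|^{1-1/n}\big)\geq n\omega_n^{1/n}|A|^{1-1/n}+c
\]
by strict concavity, which is impossible for small $\delta$. Hence $A\subset B_{4N+1}$.

Now take any sequence of such sets with $\delta\to0$, translated so that their barycenters are at the
origin. They are equibounded, so a subsequence converges in $L^1$. The limit has volume $\omega_n$,
perimeter at most $n\omega_n$ and barycenter $0$, hence it is $B_1$. The lemma follows from (b).
\end{proof}

\subsection{Volume constraint and localization}

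\begin{proposition}\label{p.local}
There is $d>0$, depending only on $\Omega$, with the following property. For every $\eta\in(0,1/2)$,
if $r$ and $\eps$ are small enough in terms of $\eta$ and $\Omega$, then $F$ has minimizers of volume
$V$. Each such minimizer $E$, with barycenter $p$, satisfies
\begin{equation}\label{e.graph}
\de E=\{p+r(1+u(x))x:x\in\s\},\qquad\|u\|_{C^{1,\alpha}}\leq\eta,\qquad B_d(p)\subset\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Fix $s>0$ with $B_s(q)\subset\subset\Omega$, let $M$ be the supremum of $R$ on $B_s(q)\times B_s(q)$,
and take the corresponding $d$ from Lemma~\ref{l.robin}. We assume $4r\leq\min\{s,d\}$. By the direct
method, the functional
\[
J(E):=F(E)+\frac{2n}{r}\,\big||E|-V\big|
\]
attains its minimum among all subsets of $\Omega$. Let $E$ be any minimizer of $J$. It is enough to
prove that $E$ satisfies \eqref{e.graph} and $|E|=V$. Indeed, $\min J$ is then the minimum of $F$ at
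volume $V$, so the two problems have the same minimizers.

\medskip
\textsc{Step 1.} \textit{$E$ has almost the volume and the perimeter of $B_r$:}
\begin{equation}\label{e.almost}
\big||E|-V\big|\leq C\eps V,\qquad\Per(E)\leq(n+C\eps)\,V/r.
\end{equation}
By \eqref{e.lip} with one of the sets empty, $J(E)\leq J(B_r(q))\leq(n+C\eps)V/r$. As $\NL\geq0$, this
gives the second bound. Write $|E|=\tau V$. By the isoperimetric inequality,
\[
\frac rV\,J(E)\geq n\tau^{1-1/n}+2n|\tau-1|\geq n+n|\tau-1|,
\]
and the first bound follows.

\medskip
\textsc{Step 2.} \textit{$E/r$ is a $\Lambda$-minimizer in the whole of $\R^n$.}
Since $\de\Omega$ is $C^2$, its outer normal extends to a field $X\in C^1_c(\R^n,\R^n)$ with
$|X|\leq1$. For any bounded set $E'$ of finite perimeter,
\[
\Per(E'\cup\Omega)\geq\int_{E'\cup\Omega}\dv X\geq\Per(\Omega)-C\,|E'\setminus\Omega|.
\]
Together with $\Per(E'\cap\Omega)+\Per(E'\cup\Omega)\leq\Per(E')+\Per(\Omega)$, this gives
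\[
\Per(E'\cap\Omega)\leq\Per(E')+C\,|E'\setminus\Omega|.
\]
Suppose that $E\sdif E'$ lies in a ball of radius $r/\Lambda$. Then $|E|,|E'|\leq2V$ by Step~1. From
$J(E)\leq J(E'\cap\Omega)$ and \eqref{e.lip} we get, for small $\eps$ and $r$,
\[
\Per(E)\leq\Per(E')+C\,|E'\setminus\Omega|+\frac{2n+C\eps}{r}\,|E\sdif(E'\cap\Omega)|
\leq\Per(E')+\frac{3n}r\,|E\sdif E'|.
\]
This is the claim, after rescaling. By \eqref{e.almost}, Lemma~\ref{l.near} applies to $E/r$ and
gives the first two assertions of \eqref{e.graph}. In particular $E\subset B_{2r}(p)$.

\medskip
\textsc{Step 3.} \textit{$B_d(p)\subset\Omega$.}
The translate $\tilde E:=E-p+q$ is contained in $B_s(q)$. It has the same volume, perimeter and
$\Phi$-energy as $E$. Hence $J(E)\leq J(\tilde E)$ reduces to
\[
\cR(f_E)\leq\cR(f_{\tilde E})\leq M.
\]
If $B_d(p)$ contained a point $z\in\de\Omega$, we would have $E\subset B_{2d}(z)$, against
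Lemma~\ref{l.robin}. So $B_d(p)$ meets $\Omega$ but not $\de\Omega$, and the claim follows.

\medskip
\textsc{Step 4.} \textit{$|E|=V$.}
If not, choose $t\neq1$ close to $1$ such that $E_t:=p+t(E-p)$ has volume between $|E|$ and $V$. By
Step~3, $E_t\subset\Omega$. Put $\theta:=|t^n-1|$. As $E$ is star-shaped with respect to $p$, we have
$|E_t\sdif E|=\theta|E|$. Also $|t^{n-1}-1|\leq\theta$. By \eqref{e.lip} and \eqref{e.almost},
\[
J(E_t)-J(E)\leq\theta\Big(\Per(E)+\frac{C\eps-2n}{r}\,|E|\Big)\leq\theta\,(C\eps-n)\,\frac Vr<0,
\]
a contradiction.
\end{proof}

\section{Strong convergence to round spheres}\label{s.round}

Let $E$, $p$ and $u$ be as in Proposition~\ref{p.local}, and set
\[
B:=B_r(p),\qquad\sigma:=\sup_{x\in B_{2r}(p)}|D_x^2K(x,p)|.
\]
The points of $B_{2r}(p)$ are at distance at least $d/2$ from $\de\Omega$. So each derivative of $R$
and $K$ is bounded on $B_{2r}(p)\times B_{2r}(p)$, independently of $\eta$, $r$ and $\gamma$. In
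particular $\sigma\leq C$.

\subsection{The main estimate}

\begin{proposition}\label{p.main}
If $\eta$ and $\eps$ are small enough in terms of $\Omega$, then
\begin{align}
\|u\|_{C^{2,\alpha}}&\leq C\,\gamma\,r^{n+3}\,\sigma,\label{e.shape}\\
F(B)-F(E)&\leq C\,\gamma^2\,r^{3n+5}\,\sigma^2.\label{e.energy}
\end{align}
\end{proposition}

\begin{proof}
Let $T(x):=p+r(1+u(x))x$ parametrize $\de E$. The set $E\sdif B$ lies in the shell
\[
S:=\big\{y:\big||y-p|-r\big|\leq r\|u\|_\infty\big\}.
\]
Let $\ell$ be the first order Taylor polynomial of $K(\cdot,p)$ at $p$. By \eqref{e.vB},
\[
v_B=\psi(r)+V\ell+w,\qquad w(y):=\psi(|y-p|)-\psi(r)+V\big(K(y,p)-\ell(y)\big).
\]
On $B_{2r}(p)$, the function $K(\cdot,p)-\ell$ is bounded by $Cr^2\sigma$ and its gradient by
$Cr\sigma$. Since $|\psi'|\leq Cr$, it follows that
\begin{equation}\label{e.w}
\|w\|_{L^\infty(S)}+\|w\circ T\|_{C^{0,\alpha}}\leq Cr^2\|u\|_{C^1}+Cr^{n+2}\sigma.
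\end{equation}

\medskip
\textsc{Step 1.} \textit{There is an affine function $a$ such that}
\begin{equation}\label{e.pot}
\|v_E\circ T-a\|_{C^{0,\alpha}}\leq Cr^2\|u\|_{C^1}+Cr^{n+2}\sigma.
\end{equation}
We have $V\ell(T(x))=V\ell(p+rx)+Vr\,u(x)\,\nabla\ell\cdot x$. The first term is affine in $x$, and the
second has $C^1$ norm at most $Cr^{n+1}\|u\|_{C^1}$. By \eqref{e.w}, the estimate therefore holds with
$v_B$ in place of $v_E$. It remains to bound the H\"older seminorm of $(v_E-v_B)\circ T$.

For $0<s\leq t$ we have
\[
\int_s^t\tau^{1-n}\,d\tau\leq s^{2-n-\alpha}\int_s^t\tau^{\alpha-1}\,d\tau
\leq C\,s^{2-n-\alpha}(t-s)^\alpha.
\]
We apply this to $\Phi$ and use the Lipschitz bound for $R$. For $z,z',y\in B_{2r}(p)$ we get
\[
|G(z,y)-G(z',y)|\leq C\,|z-z'|^\alpha\big(|z-y|^{2-n-\alpha}+|z'-y|^{2-n-\alpha}\big).
\]
Because $n-2+\alpha<n-1$, the integral of $|z-y|^{2-n-\alpha}$ over any sphere of radius $t$ is at
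most $Ct^{1-\alpha}$. Integrating over $y\in S$ in polar coordinates, we find
\[
|(v_E-v_B)(z)-(v_E-v_B)(z')|\leq C\,|z-z'|^\alpha\,r^{2-\alpha}\|u\|_\infty.
\]
As $T$ is $Cr$-Lipschitz, the seminorm of $(v_E-v_B)\circ T$ is at most $Cr^2\|u\|_\infty$. This
proves \eqref{e.pot}.

\medskip
\textsc{Step 2.} \textit{Proof of \eqref{e.shape}.}
By \S~\ref{ss.first}, $u\in C^{2,\alpha}$ and $H[u]+2\gamma r\,v_E\circ T$ is constant. So \eqref{e.Q}
and \eqref{e.pot} give an affine function $\tilde a$ with
\[
\|Lu-\tilde a\|_{C^{0,\alpha}}\leq C(\eta+\gamma r^3)\|u\|_{C^{2,\alpha}}+C\gamma r^{n+3}\sigma.
\]
The sets $E$ and $B$ have the same volume and barycenter, that is,
\[
\int_{\s}\big((1+u)^n-1\big)=0,\qquad\int_{\s}\big((1+u)^{n+1}-1\big)\,x=0.
\]
Hence $|\int u|+|\int u\,x|\leq C\|u\|_\infty^2\leq C\eta\|u\|_\infty$. Now \eqref{e.linear} yields
\[
\|u\|_{C^{2,\alpha}}\leq C(\eta+\eps)\|u\|_{C^{2,\alpha}}+C\gamma r^{n+3}\sigma,
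\]
and for small $\eta$ and $\eps$ the first term on the right can be absorbed.

\medskip
\textsc{Step 3.} \textit{Proof of \eqref{e.energy}.}
Affine functions integrate to zero against $\chi_B-\chi_E$. The isoperimetric inequality and
\eqref{e.NLdiff} thus give
\[
F(B)-F(E)\leq2\gamma\int_\Omega v_B\,(\chi_B-\chi_E)=2\gamma\int_\Omega w\,(\chi_B-\chi_E)
\leq2\gamma\,\|w\|_{L^\infty(S)}\,|S|.
\]
By \eqref{e.w}, \eqref{e.shape} and $\gamma r^3\leq1$, we have $\|w\|_{L^\infty(S)}\leq Cr^{n+2}\sigma$
and $|S|\leq C\gamma r^{2n+3}\sigma$. The estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main} (i)--(iii)}
Fix $\eta$ as in Proposition~\ref{p.main}. Then choose $\delta_0$ and $r_0$ so small that
Propositions~\ref{p.local} and~\ref{p.main} apply.

The function $\ph_m:=ru$ satisfies the bound in (i) by \eqref{e.shape}. Moreover
$\|u\|_{C^2}\leq C\delta_0$. For small $\delta_0$, all principal curvatures of $\de E$ are therefore
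positive, and $E$ is convex.

By \eqref{e.ball} and \eqref{e.energy},
\begin{equation}\label{e.two}
\gamma V^2\big(h(p)-\min_\Omega h\big)+\big(F(B_r(q))-F(E)\big)=F(B)-F(E)
\leq C\gamma^2r^{3n+5}\sigma^2.
\end{equation}
Both terms on the left are nonnegative. The bound on the first reads
\begin{equation}\label{e.center}
h(p)-\min_\Omega h\leq C\,\gamma\,r^{n+5}\sigma^2\leq C\,\delta_0\,r^{n+2}\sigma^2.
\end{equation}
Since $\sigma\leq C$, $h$ is continuous and $p$ stays in a fixed compact subset of $\Omega$, this gives
(ii). The bound on the second term reads $F(E)=F(B_r(q))+O(\gamma^2r^{3n+5})$. Together with
\eqref{e.D}, \eqref{e.ball} and $\gamma^2r^{3n+5}\leq\delta_0\,\gamma\,r^{2n+2}$, it gives (iii). \qed

\section{Exact solutions}\label{s.exact}

It remains to prove (iv). Both directions use the formula
\begin{equation}\label{e.gradPsi}
\nabla\Psi(x)=\frac xn\Big(\frac1{|\Omega|}-\frac1{\omega_n|x|^n}\Big).
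\end{equation}

\subsection{Non-spherical domains: the droplet is not a ball}\label{ss.nonball}
Suppose that the minimizer is $B=B_r(p)$. By \eqref{e.EL} and \eqref{e.vB}, the harmonic function
$K(\cdot,p)$ is constant on $\de B$. It is then constant in $B$, and by analyticity in $\Omega$. Hence
$\Psi(\cdot-p)$ satisfies the Neumann condition on $\de\Omega$.

Let $z\in\de\Omega$ be farthest from $p$, and set $\varrho:=|z-p|$. The normal at $z$ is parallel to
$z-p$, so \eqref{e.gradPsi} gives $\omega_n\varrho^n=|\Omega|$. Thus $\Omega$ is contained in
$B_\varrho(p)$ and has the same measure. Since $\de\Omega$ is $C^2$, we conclude that
$\Omega=B_\varrho(p)$.

\subsection{Ball domains: uniqueness of the droplet}
Let $\Omega=B_\varrho$ be centered at the origin, and let $E$, $p$, $u$ and $\sigma$ be as in
\S~\ref{s.round}. By \eqref{e.gradPsi}, $\Psi$ solves the Neumann problem in \eqref{e.G} with $y=0$. So
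$K(\cdot,0)\equiv h(0)$. This has two consequences. First, as $K$ is smooth on
$\overline B_{\varrho-d/2}\times\overline B_{\varrho-d/2}$,
\[
\sigma=\sup_{x\in B_{2r}(p)}|D^2_xK(x,p)-D^2_xK(x,0)|\leq C|p|.
\]
Second, $R(p,0)=h(0)+\frac{|p|^2}{2n|\Omega|}$. Applying \eqref{e.positive} to
$f_{B_s(p)}-f_{B_s(0)}$ and letting $s\to0$, we get $h(p)-2R(p,0)+h(0)\geq0$. With \eqref{e.center},
this gives
\[
\frac{|p|^2}{n|\Omega|}\leq h(p)-h(0)\leq C\delta_0\,\sigma^2\leq C\delta_0\,|p|^2.
\]
For small $\delta_0$ we must have $p=0$. Then $\sigma=0$, and $u=0$ by \eqref{e.shape}. Hence $E=B_r$,
and the proof of Theorem~\ref{t.main} is complete. \qed

\appendix
\section{The function $R$ near $\de\Omega$}

\begin{proof}[Proof of Lemma~\ref{l.robin}]
Let $\int f=0$ and $U:=\Phi*f\in C^1(\R^n)$. At infinity, $U=O(|x|^{1-n})$ and
$\nabla U=O(|x|^{-n})$. So $\int fU=\int_{\R^n}|\nabla U|^2$, also when $n=2$. By \eqref{e.weak},
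$\int_\Omega\nabla v_f\cdot\nabla U=\int fU$. Therefore
\[
0\leq\int_\Omega|\nabla(v_f-U)|^2=\int fv_f-2\int fU+\int_\Omega|\nabla U|^2
=\cR(f)-\int_{\R^n\setminus\Omega}|\nabla U|^2,
\]
which is \eqref{e.positive}.

For the second assertion, take $f=f_E-f_\Omega$. Since $v_{f_\Omega}=0$ and $\Phi*f_\Omega$ is bounded
in $\Omega$,
\[
\cR(f_E-f_\Omega)=\cR(f_E)+2\int f_E\,(\Phi*f_\Omega)-\int f_\Omega\,(\Phi*f_\Omega)\leq\cR(f_E)+C.
\]
If the assertion failed, there would be sets $E_k\subset\Omega$ shrinking to a point $z\in\de\Omega$
with $\cR(f_{E_k})\leq M$. Away from $z$ we have $\nabla\Phi*f_{E_k}\to\nabla\Phi(\cdot-z)$ pointwise.
So \eqref{e.positive} and Fatou's lemma would give
\[
\int_{\R^n\setminus\Omega}\big|\nabla\Phi(x-z)-(\nabla\Phi*f_\Omega)(x)\big|^2\,dx\leq M+C.
\]
But $\nabla\Phi*f_\Omega$ is bounded, $\R^n\setminus\Omega$ contains a truncated cone with vertex $z$,
and $|x-z|^{2-2n}$ is not integrable on such a cone for $n\geq2$. This is a contradiction.
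\end{proof}

\end{document}
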